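\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\FF}{\mathbb F}\newcommand{\Ad}{\mathbb A}
\newcommand{\bX}{\boldsymbol X}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Disc}{Disc}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\ct}{ct}\DeclareMathOperator{\vol}{vol}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Counting extensions by multi-heights: Kl\"uners' group and its relatives}
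\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gundlach's multi-height conjecture over $\QQ$ for an infinite family of non-nilpotent groups, with a power-saving error term and no assumption on the relative sizes of the heights. The family contains $C_3\wr C_2$, the group for which Kl\"uners disproved Malle's conjecture. For every non-nilpotent group with commutator subgroup of order $3$, we obtain the same formula, with local conditions, up to a logarithmic factor in the error term.
\end{abstract}
\maketitle

\section{Introduction}

Malle \cite{Mal} predicted how the number of fields with a given Galois group grows with the discriminant.

\begin{conjecture}[Malle]
For a non-trivial transitive group $G\le S_n$, the number of degree $n$ fields with Galois group $G$ and absolute discriminant at most $X$ is asymptotic to $cX^{a}(\log X)^{b-1}$, with $c>0$ and explicit exponents $a,b$.
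\end{conjecture}

Kl\"uners \cite{Klu} showed that the proposed value of $b$ is wrong for $C_3\wr C_2\le S_6$. The fields containing $\sqrt{-3}$ already exceed the prediction by a factor $\log X$.

Following a question of Ellenberg and Venkatesh \cite[Question 4.5]{EV}, Gundlach \cite{Gun} replaced the discriminant by a collection of heights. Let $\mathcal C$ be the set of conjugacy classes of non-trivial cyclic subgroups of $G$. We call its elements \emph{types} and put $m=|\mathcal C|$. For a homomorphism $\varphi:\Gamma_\QQ\to G$ from the absolute Galois group of $\QQ$, let $h_c(\varphi)$ be the product of the tamely ramified primes whose inertia group has type $c$. Fix $0<\delta<1$, and for $\bX=(X_c)_{c\in\mathcal C}$ put
\[
N_G(\bX)=\#\{\varphi:\Gamma_\QQ\twoheadrightarrow G\ :\ \delta X_c<h_c(\varphi)\le X_c\text{ for all }c\}.
\]

\begin{conjecture}[{\cite[Conjecture 1.5]{Gun}}]\label{conj}
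There is $C>0$ such that $N_G(\bX)\sim C\prod_cX_c$ as all the $X_c$ tend to infinity.
\end{conjecture}

Without the lower bounds on the heights, Kl\"uners' group would refute this statement as well. Gundlach introduced them to remove his example and others like it. The conjecture was proved for abelian groups in \cite{Gun}, and Shankar and Thorne \cite{ST} treated $S_3$. Hansen and Zanoli \cite{HZ} obtained the asymptotic for $D_4$ under a restriction on the relative sizes of the $X_c$. Hansen \cite{Han} proved the conjecture for $Q_8$ with no restriction and with a power saving in the smallest $X_c$.

We prove a theorem of the same strength for infinitely many non-nilpotent groups, Kl\"uners' group among them. In $C_3\rtimes C_{2^k}$, a generator of $C_{2^k}$ acts by inversion.

\begin{theorem}\label{thm1}
Let $G=(C_3\rtimes C_{2^k})\times C_\ell$, where $k\ge1$ and $\ell$ is $1$ or a prime. There are $c_G>0$ and $\Delta>0$ such that, once $\min_cX_c$ is sufficiently large,
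\[
N_G(\bX)=\Big(c_G(1-\delta)^m+O\big((\min_cX_c)^{-\Delta}\big)\Big)\prod_cX_c .
\]
In particular, Conjecture \ref{conj} holds for $G$.
\end{theorem}

This is a special case of a result for all non-nilpotent groups $G$ whose commutator subgroup $V$ has order $3$. Call a type \emph{outer} if it does not centralize $V$, and \emph{cubic} if it centralizes $V$ but is not central. Put
\[
X=\prod_{c\text{ outer}}X_c,\qquad Y=\max_{c\text{ cubic}}X_c .
\]
Let $j=j(\bX)\geq 1$ be the least number of outer types whose bounds $X_c$ have product at least $X^{1/2}$. If there are $r$ outer types, then $j\le\lceil r/2\rceil$.

\begin{theorem}\label{thm2}
Let $G$ be a non-nilpotent finite group whose commutator subgroup $V$ has order $3$. Let $S$ be a finite set of places containing $\infty$ and the primes dividing $|G|$, and fix $\Phi_v:\Gamma_{\QQ_v}\to G$ for $v\in S$. Let $M_\Phi(\bX)$ be the number of $\varphi$ counted by $N_G(\bX)$ whose restriction to $\Gamma_{\QQ_v}$ is conjugate to $\Phi_v$ for each $v\in S$. There is $\Delta>0$ such that, once $\min_cX_c$ is sufficiently large,
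\[
M_\Phi(\bX)=\Big(c_\Phi(1-\delta)^m+O\big((\min_cX_c)^{-\Delta}+Y^{-\Delta}(\log X)^{j-1}\big)\Big)\prod_cX_c .
\]
The constant $c_\Phi$ is the Euler product \eqref{eq:const}. It is positive if and only if the maps $\Gamma_{\QQ_v}\to G/V$ induced by the $\Phi_v$ are the restrictions of one homomorphism $\Gamma_\QQ\to G/V$.
\end{theorem}

Kl\"uners' group is isomorphic to $S_3\times C_3$ and has five types.

\begin{corollary}\label{cor}
For $G=C_3\wr C_2$, as the five bounds tend to infinity at arbitrary rates,
\[
N_G(\bX)\sim(1-\delta)^5\,\frac{79}{81}\prod_{p>3}\Big(1-\frac1p\Big)^5\bigg(1+\frac{5+3\leg{-3}{p}}p\bigg)\prod_cX_c .
\]
\end{corollary}

\begin{remark}
For groups with three or more outer types, such as $S_3\times C_2^2$, Theorem \ref{thm2} falls short of the full conjecture. It gives the asymptotic if one outer bound is at least the product of the others, or if one cubic bound exceeds a fixed power of $\log X$. We do not treat the remaining boxes.
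\end{remark}

We describe the proof. Duality in Galois cohomology expresses $M_\Phi$ as a sum of Jacobi symbols plus a sum over cubic fields $K$ with $|\Disc K|\asymp X$. For $S_3$ this is the formula of Cohen--Morra \cite{CM} and Cohen--Thorne \cite{CT} used in \cite{ST}. We derive it by Poisson summation, as in Alberts--O'Dorney \cite{AO}. The Jacobi symbols are treated by the methods of \cite{Han}.

The cubic fields are harder. A typical $K$ gives a saving of only a power of $Y$, and $Y$ may grow arbitrarily slowly compared with $X$. So we cannot lose any unbounded function of $X$ when we count fields whose discriminant has factors of prescribed sizes. For this we use a sieve majorant in the tradition of Erd\H os \cite{Erd} and Shiu \cite{Shi}; see \cite{CKPS} for a recent general version. When two outer bounds are close to $X^{1/2}$, the sieve needs moduli larger than $X^{1/2}$. This is past the level of distribution obtained by Taniguchi--Thorne \cite{TT} and refined by Koymans, Lemke Oliver, Sofos and Thorne \cite{KLST}. We reach such moduli by writing the count as a period over a closed orbit of $\SL_2$ in $\Sp_4$, and applying the equidistribution theorem of Einsiedler, Margulis, Mohammadi and Venkatesh \cite{EMMV}.

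In Section \ref{sec:const} we compare our constants with the prediction of Loughran and Santens \cite{LS}.

\section{Preliminaries and notation}

All homomorphisms from Galois groups are continuous. We fix $G$, $S$, $(\Phi_v)$ and $\delta$ as in Theorem \ref{thm2}. Implied constants may depend on these data and on $\eps$. The letter $\eta$ denotes a small positive constant, which may change from line to line. Euler products are ordered by the size of $p$.

Put $A=G/V$. Since $G$ is not nilpotent, $A$ acts on $V\simeq\FF_3$ through a surjection $\sgn:A\to\{\pm1\}$. An element of the abelian group $A$ acts by $-1$, so $H^2(A,V)=0$. Hence $G=V\rtimes A$, and the centre of $G$ is $B=\ker(\sgn)$.

Let $P_S$ be the product of the primes in $S$; it is divisible by $6$. We write $\phi$ for Euler's function, $\sigma$ for the sum of divisors, and
\[
\Pi(n)=\prod_{p\mid n}(1+p^{-1/2}).
\]
Any product $\prod_{p\mid n}(1+O(p^{-3/4}))$ is $O(\Pi(n))$.

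Cubic fields are non-cyclic and taken up to isomorphism. By Davenport--Heilbronn, $O(X)$ of them have $|\Disc K|\le X$. Let $\rho_K$ be the two-dimensional Artin representation attached to $K$. Let $\lambda_K$ be the completely multiplicative function with $\lambda_K(p)=\operatorname{tr}\rho_K(\mathrm{Frob}_p)$ for $p\nmid\Disc K$ and $\lambda_K(p)=0$ otherwise.

\section{Parametrization and multi-heights}

For a type $c$, let $A_c$ be its image in $A$ and put $o_c=|A_c|$. If $a\in A\setminus B$, all elements of $Va$ are conjugate. If $a\in B$, then $Va$ consists of the two classes $\{a\}$ and $Va\setminus\{a\}$. So there is
\begin{itemize}
\item one outer type for each cyclic subgroup of $A$ not contained in $B$;
\item one central type for each non-trivial cyclic subgroup of $B$;
\item one cubic type for each cyclic subgroup of $B$, including the trivial one.
\end{itemize}

A homomorphism $\varphi:\Gamma_\QQ\to G$ is a pair $(\xi,\psi)$. Here $\psi:\Gamma_\QQ\to A$ is a homomorphism, and $\xi$ is a $1$-cocycle with values in $\FF_3(\chi_d)$, where $\chi_d=\sgn\circ\psi$ has discriminant $d$. A ramified prime $p\notin S$ has a type $c$ with $A_c=\psi(I_p)$. If $A_c\subset B$, this type is cubic exactly when the class of $\xi$ is ramified at $p$.

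By class field theory, $\psi$ factors uniquely as $\psi_S\prod_{p\notin S}\psi_p$. Here $\psi_S$ is unramified outside $S$, and $\psi_p$ is an $A$-valued Dirichlet character modulo $p$ with image $\psi(I_p)$. There are finitely many $\psi_S$. Put
\[
\mathcal H=\prod_{v\in S}\Hom(\Gamma_{\QQ_v},A),\qquad\text{so that}\qquad|\mathcal H|=\#\{\psi_S\}\cdot|A[2]|\cdot|A|^{|S|-1}.
\]
We evaluate characters $x$ of $\mathcal H$ at global homomorphisms by restriction. Define multiplicative functions $g_{c,x}$ and $g_c$, supported on square-free integers prime to $P_S$, by
\[
g_{c,x}(p)=\sum_{\psi_p\text{ with image }A_c}x(\psi_p),\qquad g_c(p)=\phi(o_c)\,\mathbf 1_{p\equiv1\bmod o_c}.
\]
Then $|g_{c,x}|\le g_c$.

\begin{lemma}\label{lem:kummer}
For $p\notin S$, the number $g_{c,x}(p)$ is the trace of Frobenius in a representation $\rho_{c,x}$ that is unramified outside $S$ and induced from a character of $\Gamma_{\QQ(\mu_{o_c})}$. If $g_{c,x}\ne g_c$, then $\rho_{c,x}$ has no trivial constituent.
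\end{lemma}
\begin{proof}
Write $o=o_c$ and identify $A_c$ with $\mu_o$. The restriction of $\psi_p$ to the places in $S$ is determined by its values at $-1$ and at the primes in $S$. Every character of $\mu_o$ is a power map, so $x(\psi_p)=\psi_p(y)$ for an $S$-unit $y$ depending only on $c$ and $x$. The characters of order $o$ modulo $p$ are the $o$-th power residue symbols at the degree one primes of $\QQ(\mu_o)$ above $p$. We may therefore induce from the Kummer character of $y$. By Frobenius reciprocity, a trivial constituent occurs only if that character is trivial, and then $g_{c,x}=g_c$.
\end{proof}

\section{Setting up a counting function}

Write $\Phi_v=(\Xi_v,\Psi_v)$ and $\Psi=(\Psi_v)\in\mathcal H$. Let $|\Phi_v^G|$ be the number of conjugates of $\Phi_v$. Let $s_c$ be the product of the primes $p\in S$ at which $\Phi_p$ is tamely ramified of type $c$. For $\varphi$ counted by $M_\Phi(\bX)$ we have $h_c(\varphi)=s_cn_c$, where the $n_c$ are square-free, pairwise coprime, prime to $P_S$, and
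\[
n_c\in J_c:=(\delta X_c/s_c,\ X_c/s_c].
\]
We assume $\delta X_c\ge s_c$ for all $c$, so that every $n_c>1$. The image of any homomorphism with these heights then meets every conjugacy class of $G$, and surjectivity is automatic. Put
\[
D=\prod_{c\text{ outer}}n_c,\qquad f=\prod_{c\text{ cubic}}n_c .
\]
Then $d=(-1)^{(D-1)/2}Dd_S$, where $d_S$ is the discriminant of $\sgn\circ\psi_S$.

For a cubic field $K$, put
\[
\mathcal W(K)=\sum\prod_{c\text{ outer}}g_c(n_c),
\]
where the sum is over pairwise coprime $n_c\in J_c$ whose product is the prime-to-$S$ part of $|\Disc K|$. This weight is $O(X^\eps)$, and it is supported on $|\Disc K|\asymp X$. Fix a cubic type $c_0$ with $X_{c_0}=Y$, and define
\begin{align*}
T(x,\psi_S)&=\sum_{n_c\in J_c}\m\Big(\prod_cn_c\Big)\prod_cg_{c,x}(n_c)\sum_{l\mid f}\leg{-3d_S}{l}\leg{l}{D},\\
U(x,u)&=\sum_K\mathcal W(K)\Big|\sum_{n\in J_{c_0},\ (n,u)=1}g_{c_0,x}(n)\lambda_K(n)\Big|.
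\end{align*}

\begin{lemma}\label{lem:setup}
We have
\[
M_\Phi(\bX)=\frac3{|\mathcal H|}\prod_{v\in S}\frac{|\Phi_v^G|}3\sum_{x\in\widehat{\mathcal H}}\sum_{\psi_S}x(\psi_S)\overline{x(\Psi)}\,T(x,\psi_S)
+O\bigg(\frac{\prod_cX_c}{XY^{1-\eps}}\sup_{x,u}\frac{U(x,u)}{\Pi(u)}\bigg).
\]
\end{lemma}
\begin{proof}
Fix $\psi$ with restriction $\Psi$. The Tate dual of $M=\FF_3(\chi_d)$ is $M^*=\FF_3(\chi_{-3}\chi_d)$. Neither module has non-zero invariants, because $D>1$. Let $e_v$ be functions on $H^1(\QQ_v,M)$, almost all equal to the indicator of the unramified subgroup. Using the local Tate pairing, put
\[
\widehat e_v(\zeta)=\frac1{|H^0(\QQ_v,M)|}\sum_{\xi\in H^1(\QQ_v,M)}e_v(\xi)\langle\xi,\zeta\rangle .
\]
Then
\begin{equation}\label{eq:poisson}
\sum_{\xi\in H^1(\QQ,M)}\prod_ve_v(\xi)=\sum_{\zeta\in H^1(\QQ,M^*)}\prod_v\widehat e_v(\zeta).
\end{equation}
Indeed, Poitou--Tate duality and finite Poisson summation give this identity up to a constant factor. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} shows that the factor is $1$.

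For $v\in S$, let $e_v$ be the indicator of $\{\pm[\Xi_v]\}$, so that $\widehat e_v(0)=|\Phi_v^G|/3$. For $p\mid f$, take the indicator of the ramified classes. At all other places, take the indicator of the unramified classes. Each class contains three cocycles, so three times \eqref{eq:poisson} counts the lifts of $\psi$ with the given heights and local conditions.

For $p\mid D$ the local cohomology vanishes. For $p\nmid P_SDf$, the function $\widehat e_p$ is the indicator $\mathbf 1_{\rm ur}$ of the unramified classes. For $p\mid f$ we have
\[
\widehat e_p=|H^0(\QQ_p,M^*)|\,\mathbf 1_{\{0\}}-\mathbf 1_{\rm ur}.
\]
So $\widehat e_p(0)=1+\leg{-3d}p$, and by quadratic reciprocity the product of these factors is the sum over $l$ in $T$.

A non-zero $\zeta$ that contributes defines a cubic field $K$ with resolvent $\QQ(\sqrt{-3d})$. The prime-to-$S$ part of $|\Disc K|$ is $D$, and $K$ arises only from $\pm\zeta$. For $p\mid f$, the value $\widehat e_p(\zeta)$ is $2$, $0$ or $-1$ according as $p$ is split, partially split or inert in $K$. That is, $\widehat e_p(\zeta)=\lambda_K(p)$.

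Now sum over $\psi$, detecting the condition that $\psi$ restricts to $\Psi$ by the characters of $\mathcal H$. The terms $\zeta=0$ give the main expression. In the other terms, the factors $\widehat e_v(\zeta)$ for $v\in S$ are bounded and depend only on $d$ and $\zeta$. We may thus sum over $n_{c_0}$ first and take absolute values. Let $u$ be the product of the remaining central and cubic variables. By \eqref{eq:mean} below, the sum over a central variable, weighted by $\Pi$, is $O(X_c)$. The sum over a cubic variable is $O(X_cY^\eps)$.
\end{proof}

\section{Analytic lemmas}

The standard upper bound for non-negative multiplicative functions \cite[Theorem 01]{HT} gives, for fixed $i$ and all $Z>0$,
\begin{equation}\label{eq:mean}
\sum_{n\le Z}g_c(n)\Pi(n)^i\ll Z .
\end{equation}
We also use the bound of Friedlander and Iwaniec \cite[Lemma 2]{FI}. For coefficients of modulus at most $1$, supported on odd square-free integers,
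\begin{equation}\label{eq:FI}
\sum_{a\le Z,\ l\le L}\alpha_a\beta_l\leg la\ll(ZL)^{1+\eps}\big(Z^{-1/6}+L^{-1/6}\big).
\end{equation}

\begin{lemma}\label{lem:artin}
Let $\rho$ be a direct sum of monomial Artin representations, of bounded dimension and conductor $Q$. Let $u$ be divisible by all primes dividing $Q$. Let $g$ be multiplicative and supported on square-free integers prime to $u$, with $g(p)=\operatorname{tr}\rho(\mathrm{Frob}_p)$ for $p\nmid u$. Suppose that $\rho$ contains the trivial representation at most once. Then
\[
\sum_{n\le Z}g(n)=Z\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{g(p)}p\Big)+O\big(Q\,\Pi(u)Z^{1-\eta}\big),
\]
and the product is $0$ if $\rho$ has no trivial constituent.
\end{lemma}
\begin{proof}
The Dirichlet series of $g$ is $L(s,\rho)$ times an Euler product that is holomorphic and $O(\Pi(u))$ for $\Re s\ge3/4$. The function $L(s,\rho)$ is a product of Hecke $L$-functions. By convexity it is $O(Q(1+|s|)^{\dim\rho})$ in this region, away from $s=1$. Apply Perron's formula, truncated at a small power of $Z$.
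\end{proof}

\begin{lemma}\label{lem:product}
Put $\tau_p=1+p^{-1}\sum_cg_c(p)$ for $p\notin S$, and
\[
\mathfrak P=\prod_{p\in S}(1-1/p)^m\prod_{p\notin S}(1-1/p)^m\tau_p .
\]
Then
\[
\sum_{n_c\in J_c}\mu^2\Big(\prod_cn_c\Big)\prod_cg_{c,x}(n_c)=\Big(\mathbf 1_x\,\mathfrak P+O\big((\min_cX_c)^{-\eta}\big)\Big)\prod_c|J_c|,
\]
where $\mathbf 1_x$ is $1$ if $g_{c,x}=g_c$ for all $c$, and $0$ otherwise.
\end{lemma}
\begin{proof}
For square-free $n_c$, M\"obius inversion gives $\mu^2(\prod n_c)=\sum_{k_c\mid n_c}\gamma(\boldsymbol k)$. Here $\gamma$ is multiplicative with bounded local factors, and it vanishes if some prime divides exactly one $k_c$. For fixed $\boldsymbol k$ the sum factors. Apply Lemma \ref{lem:artin} to each factor, and bound the remaining factors in each error term by \eqref{eq:mean}. The sum of the errors over $\boldsymbol k$ converges, because each prime dividing $\prod k_c$ divides two of the $k_c$. Summing the main terms over $\boldsymbol k$ undoes the inversion at each prime and gives $\mathfrak P$.
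\end{proof}

The next lemma is a large sieve inequality of the kind introduced by Duke and Kowalski \cite{DK}.

\begin{lemma}\label{lem:LS}
Fix $0<\eta_1<C_1$. If $Z^{\eta_1}\le Y\le Z^{C_1}$, and the $\alpha_n$ have modulus at most $1$ and are supported on square-free integers, then
\[
\sum_{|\Disc K|\le Z}\Big|\sum_{n\le Y}\alpha_n\lambda_K(n)\Big|\ll Z^{1-\eta}Y .
\]
\end{lemma}
\begin{proof}
For $K\ne K'$, the representation $\rho_K\otimes\rho_{K'}$ has no trivial constituent and has conductor at most $Z^4$. It factors through a supersolvable group, so it is a sum of monomial representations. By Lemma \ref{lem:artin},
\[
\sum_{v\le N}\mu^2(v)\lambda_K(v)\lambda_{K'}(v)\ll Z^5N^{1-\eta}.
\]
For $K=K'$ the sum is $O(N^{1+\eps})$. By duality and Cauchy--Schwarz there is $C_2$ such that
\begin{equation}\label{eq:long}
\sum_K\Big|\sum_{v\le N}\mu^2(v)\beta_v\lambda_K(v)\Big|\ll Z^{1/2}N^{1+\eps}\qquad(N\ge Z^{C_2},\ |\beta_v|\le1).
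\end{equation}
Fix an integer $k$ with $k\eta_1\ge C_2+2$, and expand the $k$-th power of the sum over $n$. Write each product as $uv$, with $u$ square-full, $v$ square-free and $(u,v)=1$. Each prime occurs in $u$ to a power at most $k$, so $\lambda_K(u)\ll Z^\eps$. The terms with $u>Z^2$ contribute $O(Y^kZ^{-1+\eps})$ for each $K$. For each $u\le Z^2$ we use \eqref{eq:long}. The $k$-th moment is therefore $O(Z^{1/2+\eps}Y^k)$, and H\"older's inequality finishes the proof.
\end{proof}

Let $\varpi$ be the multiplicative function on square-free integers with $\varpi(p)=p^{-1}+p^{-2}-p^{-3}$.

\begin{lemma}\label{lem:majorant}
Let $g\ge0$ be multiplicative and supported on square-free integers prime to $P_S$, with $g(p)\ll1$ and $\sum_{p\le y}g(p)/p\le j\log\log y+O(1)$. Let $z$ be a fixed positive power of $X$, with $X$ large. For every $a\geq 1$ there are real numbers $\nu_a(l)\ll X^\eps$, supported on square-free $l\le z^2$ prime to $aP_S$, such that $\mathcal N_a(n)=\sum_{l\mid n}\nu_a(l)$ has the following properties.
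\begin{enumerate}
\item $\mathcal N_a(n)\ge0$ for all $n$.
\item If the part $b$ of $n$ prime to $aP_S$ is at most $X$, then $\mathcal N_a(n)\ge g(b)$.
\item $\sum_l\nu_a(l)\varpi(l)\ll\Pi(a)(\log X)^{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z_s=z^{1/s}$. Let $\mathcal B_1$ be the set of square-free $b_1\le z$ prime to $aP_S$. For $2\le s\le\log z/\log2$, let $\mathcal B_s$ consist of the $b_1\in\mathcal B_1$ that exceed $z^{1/2}$ and have no prime factor above $z_s$.

Given square-free $b\le X$ prime to $aP_S$, list its primes in increasing order. Let $b_1$ be the longest initial product not exceeding $z$. If $b_1=b$, or the next prime exceeds $z_2$, put $s=1$. Otherwise let the next prime lie in $(z_{s+1},z_s]$. In all cases $b_1\in\mathcal B_s$, and all primes of $b/b_1$ exceed $z_{s+1}$. There are $O(s)$ such primes, so for a constant $C$ we have
\[
g(b/b_1)\le C_s:=\min\Big(C^s,\ \max_{n\le X}g(n)\Big).
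\]

Let $\beta_{s,b_1}(n)=(\sum_{l\mid n}t_l)^2$ be Selberg's weight for the density $\varpi$, with $l\le z_{s+1}$ and $(l,ab_1P_S)=1$. Then $t_1=1$ and $|t_l|\le1$. Since $\varpi(p)\ge1/p$,
\[
\sum_{l,l'}t_lt_{l'}\varpi([l,l'])\le\frac{ab_1P_S}{\phi(ab_1P_S)\log z_{s+1}} .
\]
Define
\[
\mathcal N_a(n)=\sum_sC_s\sum_{b_1\in\mathcal B_s,\ b_1\mid n}g(b_1)\beta_{s,b_1}(n).
\]
Everything except (3) is now clear. The sum in (3) is
\[
\ll\frac{\Pi(a)}{\log z}\sum_ssC^s\sum_{b_1\in\mathcal B_s}g(b_1)\Pi(b_1)\varpi(b_1).
\]
For $s=1$ the inner sum is $O((\log z)^j)$. For $s\ge2$, insert the factor $(b_1/z^{1/2})^{Hs/\log z}$, with $H$ a large constant, and pass to the Euler product over $p\le z_s$. This bounds the inner sum by $O_H(e^{-Hs/2}(\log z)^j)$, and (3) follows.
\end{proof}

\section{Binary cubic forms with divisible discriminant}

We identify $F=F_0x^3+F_1x^2y+F_2xy^2+F_3y^3$ with its vector of coefficients, and write $\ct(F)$ for their greatest common divisor. A \emph{weight modulo $k$} is an $\SL_2(\ZZ/k\ZZ)$-invariant function $\theta$ on $(\ZZ/k\ZZ)^4$ with $|\theta|\le1$. Its mean is denoted by $\overline\theta$.

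\begin{proposition}\label{prop:level}
Fix $C_0\ge1$. There are $\vartheta>0$ and $c_W>0$ such that, for all large $X$, there is a finitely supported $W:\ZZ^4\to\RR_{\ge0}$ with the following properties.
\begin{enumerate}
\item Every $\SL_2(\ZZ)$-orbit of irreducible forms with $X/C_0\le|\Disc F|\le C_0X$ has total weight $\gg1$.
\item For every weight $\theta$ modulo $k\le X^\vartheta$,
\[
\sum_{\substack{q\le X^{1/2+\vartheta}\\(q,6k)=1}}\mu^2(q)\Big|\sum_{F:\ q\mid\Disc F}W(F)\theta(F)-c_WX\varpi(q)\overline\theta\Big|\ll X^{1-\vartheta}.
\]
\end{enumerate}
\end{proposition}

In this section $q$ is square-free and prime to $6$. For $r\in\mathbb P^1(\ZZ/q\ZZ)$, let $\Lambda_{q,r}\subset\ZZ^4$ be the lattice of forms having $r$ as a multiple root modulo $q$. Let $\varrho_q(F)$ be the number of $r$ with $F\in\Lambda_{q,r}$. Then
\begin{equation}\label{eq:rho}
\varrho_q(F)\le\sigma\big((q,\ct F)\big)\mathbf 1_{q\mid\Disc F},\qquad
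\mathbf 1_{q\mid\Disc F}=\sum_{e\mid q}\mu(e)\,e\,\mathbf 1_{e\mid F}\,\varrho_{q/e}(F).
\end{equation}
Both statements are checked one prime at a time.

The $\sigma(q)$ lattices $\Lambda_{q,r}$ are the $\SL_2(\ZZ)$-translates of $\gamma_q\ZZ^4$, where $\gamma_q=\operatorname{diag}(1,1,q,q)$. The alternating form
\begin{equation}\label{eq:form}
F_0F_3'-\tfrac13F_1F_2'+\tfrac13F_2F_1'-F_3F_0'
\end{equation}
is preserved by $\SL_2$ and multiplied by $q$ under $\gamma_q$. So $q^{-1/2}\Lambda_{q,r}$ is a translate of $\ZZ^4$ by the real symplectic group of \eqref{eq:form}. Any such translate is self-dual up to bounded index. Its successive minima therefore satisfy $L_1L_4\asymp L_2L_3\asymp1$, and the number of its points in a ball of radius $y$ about the origin is
\begin{equation}\label{eq:points}
\ll\prod_i(1+y/L_i)\ll(1+y)^4L_1^{-2}.
\end{equation}

\subsection{Lattices with a short vector}

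\begin{lemma}\label{lem:short}
Let $Q\geq 1$, $Z\geq 1$ and $0<\nu\ll1$. Consider the triples $(q,r,F)$ such that $Q\le q<2Q$, the lattice $\Lambda_{q,r}$ has a non-zero vector of length at most $\nu Q^{1/2}$, and $F\in\Lambda_{q,r}$ satisfies $|F|\le Z$ and $\Disc F\ne0$. Their number is
\[
\ll Q^\eps(Z^4+Q^2)(\nu^2+Q^{-1/2}).
\]
\end{lemma}
\begin{proof}
Let $E$ be a shortest vector. We restrict $|E|$ to a dyadic range $|E|\asymp L$, where $1\le L\ll\nu Q^{1/2}$.

Suppose that $\Disc E\ne0$. By \eqref{eq:rho}, the number of pairs $(q,r)$ is $\ll Q^\eps\sum_{0<|E|\ll L}\ct(E)\ll Q^\eps L^4$. By \eqref{eq:points}, each gives $O((1+Z^4/Q^2)Q/L^2)$ forms. The total is $\ll Q^\eps\nu^2(Q^2+Z^4)$.

Suppose that $\Disc E=0$. Then $E=e\,u^2u'$ with $e\geq 1$ and primitive integral linear forms $u,u'$. Put $e_0=(e,q)$. Modulo $q/e_0$, the point $r$ is the root of $u$. As $e_0|u|^2\ll L$, the number of pairs $(q,r)$ is
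\[
\ll\sum_{e_0\ll L}\frac L{e_0}\cdot\frac Q{e_0}\cdot\sigma(e_0)\ll LQ^{1+\eps}.
\]
The lattice contains $e_0u^2x$ and $e_0u^2y$. Its successive minima are therefore of sizes $L$, $L$, $Q/L$, $Q/L$. All forms in the plane spanned by these two vectors have discriminant zero. So $F$ can exist only if $Q/L\ll Z$, and then there are $O(Z^4/Q^2)$ choices for it. The total is $\ll Z^4Q^{-1/2+\eps}$.
\end{proof}

\subsection{Equidistribution}
Let $\mathbf G\simeq\Sp_4$ be the symplectic group of \eqref{eq:form}, and put $\mathcal X=\mathbf G(\QQ)\backslash\mathbf G(\Ad)$. A point $x\in\mathcal X$ determines the lattice $\Lambda(x)=x_\infty^{-1}(\QQ^4\cap x_f\widehat\ZZ^4)$. Homogeneous spaces carry their invariant probability measures. We use the following case of \cite[Theorem 1.5]{EMMV}.

\begin{theorem}[Einsiedler--Margulis--Mohammadi--Venkatesh]\label{thm:EMMV}
Let $\iota:\SL_2\to\mathbf G$ be an embedding over $\QQ$ whose image is a maximal connected subgroup. Let $g\in\mathbf G(\Ad)$ and $\mathcal Y=\iota(\SL_2(\QQ)\backslash\SL_2(\Ad))g$. There are $\kappa>0$ and an adelic Sobolev norm $\mathcal S$, independent of $\mathcal Y$, such that
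\[
\Big|\int_{\mathcal Y}b-\int_{\mathcal X}b\Big|\ll\vol(\mathcal Y)^{-\kappa}\mathcal S(b)\qquad(b\in C_c^\infty(\mathcal X)).
\]
\end{theorem}

Here $\vol(\mathcal Y)^{-1}$ is the Tamagawa measure of the set of $h\in\SL_2(\Ad)$ for which $g^{-1}\iota(h)g$ lies in a fixed precompact neighbourhood of the identity. We need one property of $\mathcal S$. Suppose that $b$ is invariant under the principal congruence subgroup of level $k$, and is supported where $L_1(\Lambda(x))\gg1/R$. Then $\mathcal S(b)$ is $O((kR)^{O(1)})$ times the largest supremum of the derivatives of $b$ up to a fixed order.

Let $\iota$ be the action of $\SL_2$ on cubic forms. Its image is maximal, because $\mathfrak{sp}_4=\operatorname{Sym}^2\oplus\operatorname{Sym}^6$. Let $\mathcal Y_q$ be the set attached to $\gamma_q^{-1}\iota\gamma_q$ and the element $g$ with $g_\infty=q^{1/2}\gamma_q^{-1}$ and $g_f=1$.

\begin{lemma}\label{lem:vol}
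We have $\vol(\mathcal Y_q)\asymp\sigma(q)$.
\end{lemma}
\begin{proof}
At the real place the conjugated group is $\iota(\SL_2(\RR))$, for every $q$. At $p$ we need the stabilizer of $\gamma_q\ZZ_p^4$ in $\SL_2(\QQ_p)$, which is compact. For $p\nmid q$ it is $\SL_2(\ZZ_p)$. For $p\mid q$ it contains an Iwahori subgroup, so it is either that subgroup or one of the two maximal compact subgroups containing it.

As $p\ge5$, the representation $\iota$ is irreducible modulo $p$. Hence the lattices fixed by these two maximal compact subgroups are the multiples of $\ZZ_p^4$ and of $\operatorname{diag}(1,p,p^2,p^3)\ZZ_p^4$. The lattice $\gamma_q\ZZ_p^4$ is not among them. So the stabilizer is the Iwahori subgroup, of index $p+1$ in $\SL_2(\ZZ_p)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:level}}
Choose a smooth $\Omega\ge0$, compactly supported in $\{\Disc\ne0\}\subset\RR^4$, and positive on a compact set that meets every $\SL_2(\RR)$-orbit with $1/C_0\le|\Disc|\le C_0$. Put $c_W=\int\Omega$ and $T=X^{1/4}$.

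Let $\mathcal F$ be the usual fundamental domain for $\SL_2(\ZZ)\backslash\SL_2(\RR)$, with probability measure $dh$. Let $\operatorname{diag}(t^{-1},t)$ be the diagonal part of $h\in\mathcal F$. Then $t\gg1$, and the set where $t\ge t_0$ has measure $O(t_0^{-2})$. The maps $h^{\pm1}$ have norm $O(t^3)$ on forms. If $\Omega(h^{-1}F/T)\ne0$, then $F_i\ll Tt^{2i-3}$. Define
\[
W(F)=\int_{h\in\mathcal F,\ t\le T^{1/2}}\Omega(h^{-1}F/T)\,dh .
\]
An irreducible form has $F_0\ne0$, which forces $t\ll T^{1/3}$. The sum of $W$ over its orbit therefore unfolds to an integral over $\SL_2(\RR)$, divided by the bounded order of the stabilizer. This proves (1).

A form with non-zero discriminant has $(F_0,F_1)\ne(0,0)$. So if it satisfies the bounds $F_i\ll Tt^{2i-3}$ and has content $e$, then $e\ll T/t$. There are $O(T^4e^{-4}+T^3t^3e^{-3})$ such forms. Hence, for $e_1\geq 1$,
\begin{equation}\label{eq:tail}
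\sum_{\ct F\ge e_1}\ct(F)\,\Omega(h^{-1}F/T)\ll(T^4+T^3t^3)/e_1 .
\end{equation}

Put $\mathcal R(q)=\sum_FW(F)\varrho_q(F)\theta(F)$. We claim that for some $\vartheta_1>0$ and all $k\le X^{\vartheta_1}$,
\begin{equation}\label{eq:claim}
\sum_{q\le X^{1/2+\vartheta_1},\ (q,k)=1}\big|\mathcal R(q)-c_WX\sigma(q)q^{-2}\overline\theta\big|\ll X^{1-\vartheta_1}.
\end{equation}
This implies (2) with $\vartheta=\vartheta_1/5$. To see this, insert the identity in \eqref{eq:rho}. For $e\le X^{\vartheta_1/4}$, apply \eqref{eq:claim} with the weight $\theta\mathbf 1_{e\mid F}$. For larger $e$, apply \eqref{eq:tail}. The main terms add up correctly because $\varpi(p)=(p+1)p^{-2}-p^{-3}$.

To prove \eqref{eq:claim}, let $\alpha>0$ be small and put
\[
R=X^{\alpha},\qquad t_0=R^{1/10},\qquad\vartheta_1=\alpha/20 .
\]
By \eqref{eq:rho} and \eqref{eq:tail}, the range $t_0<t\le T^{1/2}$ contributes
\begin{equation}\label{eq:mid}
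O\big(X^\eps(Xt_0^{-2}+T^{7/2})\big)
\end{equation}
to all the $\mathcal R(q)$ together, even with absolute values inside the sums.

Suppose that $q\le X^{1/100}$ and $t\le t_0$. The function $\Omega(h^{-1}\,\cdot\,/T)$ varies on a scale that exceeds the period $qk$ of $\varrho_q\theta$ by a power of $X$. Poisson summation gives the main term with a negligible error. These $q$ are thus acceptable.

Now let $Q\le q<2Q$, with $X^{1/100}\le Q\le X^{1/2+\vartheta_1}$, and put $y=T/\sqrt q$. Let $\omega$ be the function on $\Ad^4$ with real component $\Omega(\cdot/y)$ and finite component $\mathbf 1_{\widehat\ZZ^4}\cdot(\theta\circ\gamma_q)$. Put
\[
\Theta(x)=\sum_{v\in\QQ^4}\omega(x^{-1}v).
\]
By Siegel's mean value formula for the symplectic group \cite{Wei}, we have $\int_{\mathcal X}\Theta=c_Wy^4\overline\theta$. The same formula shows that the set where $L_1\le\nu$ has measure $O(\nu^4)$.

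Choose a smooth function $0\le\varsigma\le1$ of $\Lambda(x)$ which is $1$ where $L_1\ge1/R$ and $0$ where $L_1\le1/(4R)$. Smoothing an indicator function by a fixed bump function on $\mathbf G(\RR)$ makes its derivatives bounded independently of $R$. The bound \eqref{eq:points} applies to $\Theta$ and to its derivatives. So
\[
\mathcal S(\Theta\varsigma)\ll(kR)^{O(1)}(1+y)^4,\qquad\int_{\mathcal X}|\Theta|(1-\varsigma)\ll(1+y)^4R^{-2}.
\]
If $\alpha$ is small enough, Theorem \ref{thm:EMMV} and Lemma \ref{lem:vol} give
\begin{equation}\label{eq:equi}
\sigma(q)\int_{\mathcal Y_q}\Theta\varsigma=c_WX\sigma(q)q^{-2}\overline\theta+O\big(\sigma(q)(1+y)^4R^{-2}\big).
\end{equation}
Note that $\sum_{Q\le q<2Q}\sigma(q)(1+y)^4\ll X+Q^2\ll X^{1+2\vartheta_1}$.

The set $\mathcal F\times\SL_2(\widehat\ZZ)$ is a fundamental domain for $\SL_2(\QQ)\backslash\SL_2(\Ad)$. Substituting $F=\gamma_qv$, we find that the left side of \eqref{eq:equi} is
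\[
\sum_r\int_{\mathcal F}\varsigma\big(q^{-1/2}h^{-1}\Lambda_{q,r}\big)\sum_{F\in\Lambda_{q,r}}\theta(F)\,\Omega(h^{-1}F/T)\,dh .
\]
We compare this with $\mathcal R(q)$ and sum the differences over $q$.
\begin{itemize}
\item The range $t>T^{1/2}$ contributes $O(X^{1+2\vartheta_1}R^2/T)$, by \eqref{eq:points}.
\item The range $t_0<t\le T^{1/2}$ is covered by \eqref{eq:mid}.
\item For $t\le t_0$, the two expressions differ only where $\varsigma\ne1$. Lemma \ref{lem:short}, with $Z\ll t_0^3T$ and $\nu\ll t_0^3/R$, bounds the difference by
\[
X^{1+2\vartheta_1+\eps}\big(R^{-1/5}+R^{6/5}Q^{-1/2}\big).
\]
\end{itemize}
For small $\alpha$, all the errors are $O(X^{1-\alpha/10+\eps})$. Summing over dyadic $Q$ proves \eqref{eq:claim}. \qed

\section{Evaluating the counting function}

\subsection{The Jacobi symbols}

\begin{lemma}\label{lem:T}
We have
\[
T(x,\psi_S)=\Big(\mathbf 1_x\,\mathfrak P+O\big((\min_cX_c)^{-\eta}\big)\Big)\prod_c|J_c| .
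\]
\end{lemma}
\begin{proof}
The terms with $l=1$ are given by Lemma \ref{lem:product}. For the others, write $n_c=l_cm_c$ for each cubic type, with $l=\prod l_c>1$. Restrict each $l_c$ to a dyadic interval $[L_c,2L_c)$, and put $L=\max L_c$. Let $a$ be an outer variable with the largest bound, and call this bound $Z$.

By \eqref{eq:mean}, the trivial estimate for each dyadic piece is $O(\prod X_c)$, even with a factor $\Pi$ attached to each variable. Let $\eta_1$ be small and $C_1$ large. We improve on the trivial estimate in three ranges.

\emph{The case $L\le Z^{\eta_1}$.} We sum over $a$ first. The summand comes from some $\rho_{c,x}$ twisted by $\leg l\cdot$. This twist has conductor $O(L^{O(1)})$. It has no trivial constituent, as $\leg l\cdot$ ramifies outside $S$. Lemma \ref{lem:artin} saves a power of $Z$.

\emph{The case $Z^{\eta_1}<L\le Z^{C_1}$.} Fix all variables except $a$ and one $l_c$ with $L_c=L$. These two are linked only by $\leg{l_c}a$, which also enforces their coprimality. The bound \eqref{eq:FI} saves a power of $Z$.

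\emph{The case $L>Z^{C_1}$.} We sum first over an $l_c$ with $L_c=L$. The summand comes from $\rho_{c,x}\otimes\chi_{-3}\chi_d$. This has conductor $O(Z^{O(1)})$, and no trivial constituent because $D>1$. Lemma \ref{lem:artin} saves a power of $L$.

In every case we save $\max(Z,L)^\eta$. There are $O((\log2L)^m)$ pieces with a given $L$, so the total is $O(Z^{-\eta}\prod X_c)$.
\end{proof}

\subsection{The cubic fields}

\begin{lemma}\label{lem:second}
There is $\eta_2>0$ such that, for $1\le Z\le X^{\eta_2}$ and all $\alpha_n\ll n^\eps$ supported on square-free integers prime to $6$,
\[
\sum_K\mathcal W(K)\Big|\sum_{n\le Z}\alpha_n\lambda_K(n)\Big|^2\ll X(\log X)^{j-1}Z^{1+\eps}.
\]
\end{lemma}
\begin{proof}
Choose a set $\mathcal J$ of $j$ outer types whose bounds have product at least $X^{1/2}$. Write $D=ab$, where $b=\prod_{c\in\mathcal J}n_c$, so that $a\le X^{1/2}$. Let $w(a)$ be the sum of $\prod g_c(n_c)$ over all factorizations of $a$ into pairwise coprime $n_c\in J_c$, with $c$ outer and not in $\mathcal J$. If there is no such type, let $w$ be the indicator of $a=1$. By \eqref{eq:mean},
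\[
\sum_aw(a)\Pi(a)\varpi(a)\ll1 .
\]

Take $C_0$ so large that Proposition \ref{prop:level} covers the support of $\mathcal W$. Apply Lemma \ref{lem:majorant} with $g(p)=\sum_{c\in\mathcal J}g_c(p)$ and $z=X^{\vartheta/2}$, and put
\[
\mathcal M(n)=\sum_{a\mid n}w(a)\mathcal N_a(n)=\sum_{q\mid n}m_q,\qquad m_q=\sum_{al=q}w(a)\nu_a(l).
\]
Then $\mathcal M\ge0$ and $\mathcal W(K)\le\mathcal M(|\Disc K|)$. The coefficients $m_q$ are $O(X^\eps)$. They are supported on square-free $q\le X^{1/2+\vartheta}$ prime to $6$, and
\[
\sum_qm_q\varpi(q)\ll(\log X)^{j-1}.
\]

For a form $F$, let $\lambda_F(p)$ be $0$ if $p\mid\Disc F$, and otherwise the number of roots of $F$ in $\mathbb P^1(\FF_p)$ minus $1$. Extend $\lambda_F$ multiplicatively. Under the Delone--Faddeev correspondence, the ring of integers of $K$ gives an irreducible form $F$ with $\Disc F=\Disc K$ and $\lambda_F=\lambda_K$. Distinct fields give distinct orbits. By positivity and Proposition \ref{prop:level}(1), our sum is
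\[
\ll\sum_{n,n'\le Z}\alpha_n\overline{\alpha_{n'}}\sum_FW(F)\,\mathcal M(|\Disc F|)\,\lambda_F(n)\lambda_F(n').
\]

For $n=n'$, use $\lambda_F(n)^2\ll Z^\eps$ and Proposition \ref{prop:level}(2) with $\theta=1$. These terms contribute $O(X(\log X)^{j-1}Z^{1+\eps})$.

The separable forms modulo $p$ with $3$, $1$ and $0$ roots occur in the proportion $1:3:2$. So $\lambda_F(p)$ has mean zero, and hence so does $\lambda_F(n)\lambda_F(n')$ when $n\ne n'$. Moduli $q$ that share a prime with $nn'$ contribute nothing. By Proposition \ref{prop:level}(2) with $k=[n,n']$, the terms $n\ne n'$ contribute $O(Z^2X^{1-\vartheta+\eps})$. We may take $\eta_2=\vartheta/4$.
\end{proof}

\begin{lemma}\label{lem:U}
We have $U(x,u)\ll\Pi(u)X(\log X)^{j-1}Y^{1-\eta}$.
\end{lemma}
\begin{proof}
If $Y\le X^{\eta_2}$, apply Cauchy--Schwarz and Lemma \ref{lem:second}, once with $Z=1$ and once with $Z=Y$.

Suppose that $Y\ge X^{C_1}$ with $C_1$ large. The quadratic resolvent of each $K$ in the sum ramifies outside $S$. So $\rho_K$ stays irreducible and monomial over $\QQ(\mu_{o_{c_0}})$. Hence $\rho_{c_0,x}\otimes\rho_K$ is monomial and has no trivial constituent. Its conductor is $O(X^{O(1)})$. By Lemma \ref{lem:artin}, each inner sum in $U$ is $O(X^{O(1)}\Pi(u)Y^{1-\eta})$, which suffices.

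In the remaining range, use $\mathcal W(K)\ll X^\eps$ and Lemma \ref{lem:LS}.
\end{proof}

\section{Proof of Theorem \ref{thm1}, Theorem \ref{thm2} and Corollary \ref{cor}}

Let $\mathcal A\subset\mathcal H$ be the image of $\Hom(\Gamma_\QQ,A)$, and let $\beta$ be its index. For $\varphi_p:\Gamma_{\QQ_p}\to G$, put $w_p(\varphi_p)=1/p$ if $\varphi_p$ is ramified and tame, and $w_p(\varphi_p)=1$ otherwise.

\begin{proof}[Proof of Theorem \ref{thm2}]
Insert Lemmas \ref{lem:T} and \ref{lem:U} into Lemma \ref{lem:setup}. The error terms are as claimed. We have $\mathbf 1_x=1$ exactly when $x$ is trivial on every $\psi_p$ with $p\notin S$. The sum over $\psi_S$ vanishes unless $x$ is also trivial on every $\psi_S$. So only the $\beta$ characters trivial on $\mathcal A$ remain, and the sum of $\overline{x(\Psi)}$ over them is $\beta\mathbf 1_{\Psi\in\mathcal A}$. Using the formula for $|\mathcal H|$ and $|J_c|=(1-\delta)X_c/s_c$, we obtain
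\begin{equation}\label{eq:const}
c_\Phi=\mathbf 1_{\Psi\in\mathcal A}\,\frac{\beta\,|\Phi_\infty^G|}{|A[2]|}\prod_{p\in S}\Big(1-\frac1p\Big)^m\frac{|\Phi_p^G|\,w_p(\Phi_p)}{|G|}\prod_{p\notin S}\Big(1-\frac1p\Big)^m\tau_p .
\end{equation}
The last product converges to a positive number, by Mertens' theorem in arithmetic progressions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $A=C_{2^k}\times C_\ell$, and $B$ consists of the elements whose first coordinate is not a generator. Writing $A$ additively, the cyclic subgroups not contained in $B$ are generated by $(1,0)$ and $(1,1)$. So there are at most two outer types, and $j=1$ for every $\bX$. Sum Theorem \ref{thm2} over the finitely many conjugacy classes of $(\Phi_v)_{v\in S}$. The trivial homomorphisms give a positive constant.
\end{proof}

By the Grunwald--Wang theorem, $\mathcal A=\mathcal H$ if $A$ has no element of order $8$. In that case the sum of \eqref{eq:const} over all classes $\Phi$ is
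\begin{equation}\label{eq:euler}
c_G=\frac{|G[2]|}{|A[2]|}\prod_p\Big(1-\frac1p\Big)^m\tau_p,\qquad\tau_p=\frac1{|G|}\sum_{\varphi_p:\Gamma_{\QQ_p}\to G}w_p(\varphi_p),
\end{equation}
where $G[2]=\{g\in G:g^2=1\}$. For $p\notin S$ this agrees with the earlier definition of $\tau_p$. Indeed, the generators of subgroups of type $c$ form $\phi(o_c)$ conjugacy classes. Each of these is stable under $p$-th powers exactly when $p\equiv1\bmod o_c$, and it then gives $|G|$ homomorphisms.

\begin{proof}[Proof of Corollary \ref{cor}]
For $G=S_3\times C_3$ we have $|G[2]|=4$ and $|A[2]|=2$. The five values of $o_c$ are $2,6,3,1,3$. So $\tau_p=1+(5+3\leg{-3}p)/p$ for $p>3$.

There are $30$ homomorphisms $\Gamma_{\QQ_2}\to S_3$, of which $6$ are ramified and tame. All homomorphisms $\Gamma_{\QQ_2}\to C_3$ are unramified. So $\tau_2=27/6$.

There are $54$ homomorphisms $\Gamma_{\QQ_3}\to S_3$, of which $6$ are ramified and tame. There are $9$ homomorphisms to $C_3$, of which $3$ are unramified and the rest wild. So $\tau_3=(486-12)/18=79/3$.

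The rational factor in \eqref{eq:euler} is therefore $2\cdot2^{-5}\cdot\frac92\cdot(\frac23)^5\cdot\frac{79}3=\frac{79}{81}$.
\end{proof}

\section{The leading constant}\label{sec:const}

Loughran and Santens \cite[Conjecture 9.1]{LS} predict that the number of surjections, divided by $|G|$, has leading constant $\alpha^*\beta\tau$; see also \cite[Section 9]{Han}. Here $\alpha^*$ is the reciprocal of the number of homomorphisms $G\to\{\pm1\}$, the factor $\beta$ is the order of an unramified Brauer group, and $\tau$ is the Tamagawa measure of the Brauer--Manin set.

Formula \eqref{eq:const} has this shape. We have $\alpha^*=1/|A[2]|$. The class of $\Phi_p$ has local mass $|\Phi_p^G|w_p(\Phi_p)/|G|$, and the class of $\Phi_\infty$ has mass $|\Phi_\infty^G|/|G|$. The condition $\Psi\in\mathcal A$ takes the place of the Brauer--Manin condition, and the index of $\mathcal A$ takes the place of the order of the Brauer group.

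So for the groups of Theorem \ref{thm1}, the only obstruction to prescribing finitely many completions is the Grunwald--Wang obstruction for $G/V$. For Kl\"uners' group there is none, and the constant is the full product of local masses.

\begin{thebibliography}{EMMV}
\bibitem[AO]{AO} B.~Alberts and E.~O'Dorney, \emph{Harmonic analysis and statistics of the first Galois cohomology group}, Res. Math. Sci. 8 (2021).
\bibitem[CKPS]{CKPS} S.~Chan, P.~Koymans, C.~Pagano and E.~Sofos, \emph{Averages of multiplicative functions along equidistributed sequences}, arXiv:2402.08710.
\bibitem[CM]{CM} H.~Cohen and A.~Morra, \emph{Counting cubic extensions with given quadratic resolvent}, J. Algebra 325 (2011).
\bibitem[CT]{CT} H.~Cohen and F.~Thorne, \emph{Dirichlet series associated to cubic fields with given quadratic resolvent}, Michigan Math. J. 63 (2014).
\bibitem[DK]{DK} W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000).
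\bibitem[EMMV]{EMMV} M.~Einsiedler, G.~Margulis, A.~Mohammadi and A.~Venkatesh, \emph{Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc. 33 (2020).
\bibitem[EV]{EV} J.~Ellenberg and A.~Venkatesh, \emph{Counting extensions of function fields with bounded discriminant and specified Galois group}, Progr. Math. 235 (2005), 151--168.
\bibitem[Erd]{Erd} P.~Erd\H os, \emph{On the sum $\sum_{k=1}^xd(f(k))$}, J. London Math. Soc. 27 (1952).
\bibitem[FI]{FI} J.~Friedlander and H.~Iwaniec, \emph{Ternary quadratic forms with rational zeros}, J. Th\'eor. Nombres Bordeaux 22 (2010), 97--113.
\bibitem[Gun]{Gun} F.~Gundlach, \emph{Malle's conjecture with multiple invariants}, arXiv:2211.16698.
\bibitem[HT]{HT} R.~R.~Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.
\bibitem[Han]{Han} W.~Hansen, \emph{Counting quaternion extensions by multi-heights}, arXiv:2610.18815.
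\bibitem[HZ]{HZ} W.~Hansen and A.~Zanoli, \emph{Counting $D_4$-field extensions by multi-invariants}, arXiv:2507.12342.
\bibitem[Klu]{Klu} J.~Kl\"uners, \emph{A counterexample to Malle's conjecture on the asymptotics of discriminants}, C. R. Math. Acad. Sci. Paris 340 (2005), 411--414.
\bibitem[KLST]{KLST} P.~Koymans, R.~J.~Lemke Oliver, E.~Sofos and F.~Thorne, \emph{Asymptotics for $6$-torsion and $D_6$-extensions}, preprint, 2025.
\bibitem[LS]{LS} D.~Loughran and T.~Santens, \emph{The leading constant in Malle's conjecture}, arXiv:2606.04983.
\bibitem[Mal]{Mal} G.~Malle, \emph{On the distribution of Galois groups, II}, Experiment. Math. 13 (2004), 129--135.
\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[ST]{ST} A.~Shankar and F.~Thorne, \emph{On the asymptotics of cubic fields ordered by general invariants}, Comment. Math. Helv. 99 (2024), 769--797.
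\bibitem[Shi]{Shi} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980).
\bibitem[TT]{TT} T.~Taniguchi and F.~Thorne, \emph{Levels of distribution for sieve problems in prehomogeneous vector spaces}, Math. Ann. 376 (2020).
\bibitem[Wei]{Wei} A.~Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser, 1982.
\end{thebibliography}
\end{document}
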